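\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newcommand{\eps}{\epsilon}
\newcommand{\Otil}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\low}{\mathtt{Low}}

\title{Dynamic $(1+\eps)$-Approximate Matching Size\\
in $m^{0.5-\eps^{O(1/\eps)}}$ Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a fully dynamic algorithm that maintains a $(1+\eps)$-approximation
of the maximum matching \emph{size} of a general graph with $m$ edges in
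$\Otil(m^{0.5-\delta})$ worst-case update time, where
$\delta=\eps^{O(1/\eps)}$. The previous polynomial improvement over
$\sqrt m$, due to Bhattacharya, Kiss and Saranurak [FOCS'23], has $1/\delta$
triply exponential in $1/\eps^2$.

The bound comes from a new sublinear algorithm that estimates the matching
size of an $n$-vertex graph, up to a factor $1+\eps$ and an additive error
$n^{1-\delta}$, in $\Otil(n^{2-\delta})$ time. It reweights edges using
explicit approximations of vertex sets that are available only through
expensive oracles. The oracles therefore never call one another, and the
exponent deteriorates only $O(1/\eps)$ times.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{dynamic matching} problem, edges are inserted into and deleted
from an $n$-vertex graph $G$, whose current number of edges is $m$. One has
to keep track of a nearly maximum matching or, in the value version, of a
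good estimate of the maximum matching size $\mu(G)$. We consider
$(1+\eps)$-approximations, that is, values between $\mu(G)/(1+\eps)$ and
$\mu(G)$.

For fixed $\eps$, Gupta and Peng \cite{GP13} obtained $O(\sqrt m)$ update
time. On dense graphs, explicit matchings can now be maintained faster by
subpolynomial factors \cite{ABKL23,Liu24}, the best bound being
$n/2^{\Omega(\sqrt{\log n})}$. Another line of work \cite{BG24,AKK25} bounds
the update time by the density of ordered Ruzsa--Szemer\'edi graphs. The
known upper bounds on that density give no polynomial saving.

For the value version, Bhattacharya, Kiss and Saranurak \cite{BKS23} achieved
update time $m^{0.5-\delta}$ for some $\delta=\delta(\eps)>0$. To our
knowledge, theirs is still the only unconditional polynomial saving for small
$\eps$. This raises the following question.

\begin{question}\label{q:main}
How large can the exponent $\delta(\eps)$ be?
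\end{question}

The exponent of \cite{BKS23} is not stated there, but can be read off their
Sections 5--7. Their algorithm builds a tower of oracles, each of which calls
the earlier ones. Every level multiplies the exponent of the query time by
$9$. For additive error $\gamma n$, their bound on the number of levels is
doubly exponential in $1/\gamma$, and the dynamic algorithm uses
$\gamma=\eps^2$. Their analysis thus yields
\[
 1/\delta=\exp\bigl(\exp\bigl(\exp(\Theta(1/\eps^2))\bigr)\bigr).
\]
We reduce this to $1/\delta=\exp(O(\eps^{-1}\log\eps^{-1}))$. Throughout,
$\Otil(\cdot)$ hides a factor $(2^{1/\eps}\log n)^{O(1)}$, so that $\eps$
need not be constant.

\begin{thm}\label{thm:dynamic}
For every $\eps\in(0,1/2]$ there is a dynamic $(1+\eps)$-approximate matching
size algorithm for general graphs with $\Otil(m^{0.5-\delta})$ worst-case
update time, where $\delta=\eps^{O(1/\eps)}$.

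The algorithm starts from the empty graph after $\Otil(n)$ preprocessing
time. It is randomized, and is correct with high probability on polynomially
many updates chosen by an adaptive adversary. It also reports, in
$\Otil(m^{0.5+\eps})$ time, the mate of any given vertex in a
$(1+\eps)$-approximate matching of the current graph.
\end{thm}

As in \cite{BKS23}, the main work is a static algorithm that reads only a
small part of the graph. Ours uses \emph{row queries}, which return all
neighbors of a vertex in $\Otil(n)$ time. Either the adjacency matrix or the
adjacency lists provide such queries.

\begin{thm}\label{thm:sublinear}
Let $\eps\in(0,1/2]$ and $\eta\in(0,1/4]$. Put $k=\lceil 2/\eps\rceil$ and
\[
 \delta=\frac{\eta}{8\,(12k^2+1)^{2k}} .
\]
Given row queries to an $n$-vertex graph $G$, a randomized algorithm computes
in $\Otil(n^{2-\delta})$ time a number $\tilde\mu$ and an oracle for a fixed
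matching $M$ of $G$ such that, with high probability,
\[
 (1-\eps)\mu(G)-n^{1-\delta}\ \le\ \tilde\mu\ \le\ |M| .
\]
The oracle returns the mate of a vertex in $\Otil(n^{1+\eta})$ worst-case
time. The failure probability can be made any $p\in(0,1/2)$ at the cost of a
factor $O(\log^2(1/p))$ in the computation time.
\end{thm}

With adjacency lists and degree queries, the additive error can be removed.

\begin{cor}\label{cor:lists}
In the adjacency list model, a $(1+\eps)$-approximation of $\mu(G)$ can be
computed with high probability in $\Otil(n^{2-\eps^{O(1/\eps)}})$ time.
\end{cor}

\paragraph{Approximating $\mu(G)$.}
On graphs of maximum degree $\Delta$, additive error $\eps n$ is achievable
with $\Delta^{O(1/\eps^2)}$ queries \cite{YYI12}. Cohen and Roghani
\cite{CR26} recently improved this to $\Delta^{O(1/\eps)}$ for bipartite
graphs. Neither bound helps on dense graphs, where the best previous result
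is that of \cite{BKS23}. In the other direction, for every $\delta>0$ there
is an $\eps>0$ for which additive error $\eps n$ requires
$\Omega(n^{2-\delta})$ queries, both to adjacency lists \cite{BRR24} and to
the adjacency matrix \cite{ABRR25}. So the exponent in
Theorem~\ref{thm:sublinear} must tend to $0$ with $\eps$.

\paragraph{Boosting.}
The algorithm of \cite{BKS23} follows McGregor's framework \cite{McG05},
which turns a weak matching routine into a near-optimal one. Mitrovi\'c and
Sheu \cite{MS25} later showed that $\mathrm{poly}(1/\eps)$ calls to a weak
routine suffice in general graphs. If their reduction can be implemented with
oracles, combining it with \cite{BKS23} would give
$\delta=2^{-\mathrm{poly}(1/\eps)}$. The polynomial would have large degree:
every call costs a constant factor in the exponent, and a call on a subgraph
with a matching of size $\gamma n$ is only guaranteed to find
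$\Omega(\gamma^5n)$ edges. We do not use a weak matching routine.

\paragraph{Summary.}
Theorem~\ref{thm:dynamic} removes two exponentials from the best known answer
to Question~\ref{q:main}. On dense graphs it beats the saving
$2^{\Theta(\sqrt{\log n})}$ for all
$\eps\ge C\log\log\log n/\log\log n$, where $C$ is an absolute constant.
Table~\ref{tab:summary} lists the bounds. We do not settle the question. It
remains open whether $\delta$ can be polynomial in $\eps$, whether it can be
an absolute constant in the dynamic setting, and whether any polynomial
saving is possible for explicit matchings.

\paragraph{Organization.}
Section~\ref{sec:overview} is an overview, and Section~\ref{sec:prelim}
collects notation and known results. Sections~\ref{sec:containers}
and~\ref{sec:barriers} develop two subroutines. We combine them in
Section~\ref{sec:sublinear} to prove Theorem~\ref{thm:sublinear} and
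Corollary~\ref{cor:lists}. Section~\ref{sec:dynamic} proves
Theorem~\ref{thm:dynamic}.

\section{Technical Overview}\label{sec:overview}

Our starting point is the sample-and-reweight method of Clarkson
\cite{Cla95}, in the form used for streaming matching by Ahn and Guha
\cite{AG18} and especially Assadi \cite{Ass24}. One samples a sparse subgraph
$H$ according to edge weights, solves the problem on $H$, and doubles the
weights of the edges that violate the dual solution. Within
$O(\eps^{-1}\log n)$ iterations, some sample contains a nearly maximum
matching.

In sublinear time, the dual solution is available only through an oracle.
The weights, and with them the next sample, depend on that oracle. So the
oracles would be nested to depth $\Theta(\eps^{-1}\log n)$, which is far too
expensive. We show how to remove this nesting.

\subsubsection*{Ingredient I: Barriers.}
A \emph{barrier} of $H$ is a pair of disjoint vertex sets with no edge of $H$
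between them. Suppose that $H$ has maximum degree $\Delta$. By known
techniques \cite{NO08,YYI12,LRY17}, $\Delta^{O(1/\eps^2)}$ row queries suffice
to find the mate of a vertex in a matching $M$ that has essentially no short
augmenting path in $H$. From $M$ we derive $\Otil(1)$ barriers such that
almost every short augmenting path in $G$ uses an edge crossing one of them.
These barriers play the role of the dual solution. We handle odd cycles by
random bipartitions, as in \cite{McG05,LPP15}.

\subsubsection*{Ingredient II: Containers.}
Since the sample misses every edge across a barrier $(A,B)$, those edges have
small total weight. We compute \emph{explicit} sets $\Ah,\Bh$ that contain
almost all of $A,B$ and still span little weight. If the largest edge weight
is about $n/D$, this takes roughly $n/D$ membership queries to $B$. We then
double the weights across $(\Ah,\Bh)$ rather than $(A,B)$. The next sample
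depends only on stored sets, and its oracle does not call the previous one.

The construction of $\Ah,\Bh$ discards vertices with many sampled neighbors.
This idea appears in the induced subgraph oracle of \cite{BKS23}, who credit
\cite{BRR23}, and is in the spirit of the graph container method \cite{KW82}.

\subsubsection*{Result I: Matching Oracles in $n^{2-\eps^{O(1/\eps)}}$ Time.}
Ingredient II requires that no weight grow much beyond $n/D$, where $D$
exceeds the number of row queries behind a membership query. So we freeze the
weight of an edge when it reaches $n/D$. There are at most $nD$ frozen edges.
At the end of a \emph{phase} of $O(\eps^{-1}\log n)$ iterations, we add them
to all future samples. This raises the degree of the samples to
$\mathrm{poly}(D)$, so the next phase needs $D^{O(1/\eps^2)}$ in place of $D$.

This is the only step in which the exponent deteriorates. Fix a maximum
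matching $M^*$. We show that each phase either finds a nearly maximum
matching or freezes a new $\Omega(\eps)$ fraction of $M^*$. Hence $O(1/\eps)$
phases suffice, and $\delta=(\eps^2)^{O(1/\eps)}$.

\subsubsection*{Result II: Dynamic Matching Size.}
The reduction to the static problem follows \cite{BKS23}. We contract the
graph to $O(\mu(G)/\eps)$ vertices \cite{AKL19,Kis22} and recompute the
estimate once every $\Theta(\eps\mu(G))$ updates \cite{GP13}.

\section{Notations and Preliminaries}\label{sec:prelim}

The input graph is $G=(V,E)$, and $\log$ is to base $2$. An edge
\emph{crosses} a pair of sets $(X,Y)$ if it can be written as $uv$ with
$u\in X$ and $v\in Y$. For a symmetric function $w$ on pairs of vertices with
$w(uu)=0$, let $w(u,Y)=\sum_{v\in Y}w(uv)$ and
$w(X,Y)=\sum_{u\in X}w(u,Y)$. For nonnegative $w$, the edges crossing $(X,Y)$
have total weight at most $w(X,Y)$, with equality if $X$ and $Y$ are disjoint
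and $w$ vanishes on non-edges.

A vertex is \emph{free} if the matching $M$ does not cover it. An
\emph{augmenting path} of \emph{order} $j+1$ is a sequence of distinct
vertices $u_0,v_0,\dots,u_j,v_j$ such that $u_0,v_j$ are free and
$v_{i-1}u_i\in M$ for $1\le i\le j$. Its \emph{new edges} are the pairs
$u_iv_i$. The path is \emph{in} a graph $H\supseteq M$ if all its new edges
belong to $H$.

\paragraph{Oracles.}
An oracle for a matching returns the mate of a given vertex, or reports that
the vertex is free. An oracle for a set decides membership. Our oracles draw
their random choices when first needed and store them in balanced search
trees. A random order is generated by inserting each newly seen element at a
uniformly random position. This is equivalent to making all choices in
advance, so the answers describe one fixed object whatever the queries are.

\paragraph{Concentration Bounds.}
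Besides Hoeffding's inequality, we use the following.

\begin{prop}[Chernoff bound]\label{prop:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,1]$. If
$\E X\le a$, then $\Pr[X\ge 2a]\le e^{-a/3}$ and
$\Pr[X\ge x]\le(ea/x)^x$ for $x\ge a$. Also,
$\Pr[X\le \E X/2]\le e^{-\E X/8}$.
\end{prop}

\paragraph{Known Results.}
We rely on four published results.

\begin{prop}[\cite{HK73}]\label{prop:hk}
Suppose that a matching has no augmenting path of order less than $i$ in a
graph. After augmenting along a maximal family of vertex-disjoint augmenting
paths of order $i$, there is no augmenting path of order at most $i$.
\end{prop}

Given an order on the nodes of a graph, the \emph{greedy procedure} decides
whether a node $x$ is in the greedy maximal independent set. It calls itself
on the earlier neighbors of $x$, in order, and answers ``no'' as soon as one
of them answers ``yes''. If none does, it answers ``yes''.

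\begin{prop}[\cite{YYI12}]\label{prop:yyi}
In a graph with $N$ nodes and $N'$ edges, the greedy procedure makes at most
$1+N'/N$ calls in expectation over a uniformly random order and a uniformly
random starting node.
\end{prop}

\begin{prop}[\cite{DP14}]\label{prop:dp}
A matching of size at least $(1-\eps)\mu(G)$ can be computed
deterministically in $O(m\eps^{-1}\log\eps^{-1})$ time.
\end{prop}

\begin{prop}[\cite{BHN17}]\label{prop:bhn}
A number $\hat\mu$ with $\mu(G)/4\le\hat\mu\le\mu(G)$ can be maintained
deterministically in $O(\log^3n)$ worst-case update time.
\end{prop}

\section{Containers for Hidden Vertex Sets}\label{sec:containers}

Here we are given oracles for two vertex sets that span little weight. We
replace them by explicit sets with almost the same property.

\begin{lem}\label{lem:container}
Let $Q\ge2$ and $D\le n$. Let $w$ be a symmetric function on pairs with
values in $[0,2n/D]$ and $w(uu)=0$, such that for any $y$ all the values
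$w(uy)$ can be computed in $\Otil(n)$ time. Let $A,B\subseteq V$, and suppose
that membership in $B$ can be decided in time $t$.

In $\Otil((t+n)\,nQ^2/D)$ time we can compute explicit sets $\Ah,\Bh$ with
the following guarantee. If $w(A,B)\le n^2/Q^3$, then with probability at
least $1-2n^{-4}$,
\begin{equation}\label{eq:container}
 |A\setminus\Ah|+|B\setminus\Bh|\le \frac{6n}{Q}
 \qquad\text{and}\qquad
 w(\Ah,\Bh)\le \frac{2n^2}{Q}.
\end{equation}
\end{lem}

We use a procedure $\low(Y,\theta)$, where $Y\subseteq V$ and
$\theta\ge n/Q^2$. It draws $s=\lceil 60nQ^2\ln n/D\rceil$ independent uniform
vertices $y_1,\dots,y_s$ and returns
\[
 \Bigl\{u\in V:\ \frac ns\sum_{i:\,y_i\in Y}w(uy_i)\le\theta\Bigr\}.
\]
This takes $s$ membership queries to $Y$ and $\Otil(sn)$ further time.

\begin{claim}\label{cl:low}
With probability at least $1-n^{-4}$, the output of $\low(Y,\theta)$ contains
every $u$ with $w(u,Y)\le\theta/2$ and no $u$ with $w(u,Y)\ge2\theta$.
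\end{claim}

\begin{proof}
Fix $u$, and let $X=\frac{D}{2n}\sum_{i:\,y_i\in Y}w(uy_i)$. This is a sum of
$s$ independent variables with values in $[0,1]$. The vertex $u$ is returned
if and only if $X\le\tau$, where $\tau=s\theta D/(2n^2)\ge30\ln n$. Moreover,
$\E X=\tau\cdot w(u,Y)/\theta$. By Proposition~\ref{prop:chernoff}, the
decision is wrong with probability at most $e^{-\tau/6}$ in the first case
and at most $e^{-\tau/4}$ in the second. Both are at most $n^{-5}$. A union
bound over $u$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:container}]
Set $\Ah=\low(B,n/Q^2)$ and then $\Bh=\low(\Ah,n/Q)$. The time bound is
immediate. Suppose that both calls satisfy Claim~\ref{cl:low}.

Each $u\in A\setminus\Ah$ has $w(u,B)>n/(2Q^2)$. Since $w(A,B)\le n^2/Q^3$,
there are at most $2n/Q$ such vertices. Each $u\in\Ah$ has $w(u,B)<2n/Q^2$,
so $w(\Ah,B)\le2n^2/Q^2$.

Each $v\in B\setminus\Bh$ has $w(v,\Ah)>n/(2Q)$. By the bound on $w(\Ah,B)$,
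there are at most $4n/Q$ such vertices. Finally, each $v\in\Bh$ has
$w(v,\Ah)<2n/Q$, which gives $w(\Ah,\Bh)\le2n^2/Q$.
\end{proof}

\section{Barriers from a Matching Oracle}\label{sec:barriers}

In this section, $H$ is a graph on $V$ in which the neighbors of any vertex
can be listed in time $t_H\ge1$. We fix integers $k\ge4$ and $\Delta$ with
$8k^4\le\Delta\le n$, and $\Otil(\cdot)$ hides $(2^k\log n)^{O(1)}$. Recall
that a barrier of $H$ is a pair of disjoint sets crossed by no edge of $H$.
Let
\[
 J=k\,\bigl\lceil 4^k(2k+3)\ln n\bigr\rceil .
\]

\begin{lem}\label{lem:barriers}
In $\Otil(n)$ time we can set up oracles for a matching $M$ of $H$, a set
$Z\subseteq V$, and barriers $(A_1,B_1),\dots,(A_J,B_J)$ of $H$, such that:
\begin{enumerate}
\item The set $Z$ contains every vertex of degree more than $\Delta$, and in
expectation at most $n/\Delta^2$ other vertices.
\item With probability at least $1-n^{-2}$, every augmenting path for $M$
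that has order at most $k$ and avoids $Z$ has a new edge crossing one of the
barriers. The new edges may be arbitrary pairs of vertices.
\item Each query takes $\Otil(\Delta^{6k^2}t_H)$ worst-case time.
\end{enumerate}
\end{lem}

We take $M$ and $Z$ from the next lemma. It is a variant of the oracles in
\cite{NO08,YYI12,LRY17}, and is proved in Appendix~\ref{app:lca}.

\begin{lem}\label{lem:lca}
There are oracles, needing no preprocessing, for a random matching $M$ of $H$
and a random set $Z$ satisfying item~1 of Lemma~\ref{lem:barriers}, such that
every augmenting path in $H$ of order at most $k$ meets $Z$. Each query takes
$\Otil(\Delta^{4k^2+5k}t_H)$ worst-case time.
\end{lem}

\subsection{Construction}

Draw and store $J/k$ independent colorings of $V$, each of which makes every
vertex \emph{left} or \emph{right} independently with equal probability. Fix
one coloring. Let $V_\ell$ and $V_r$ be its left and right vertices outside
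$Z$. Let $X_0$ be the set of free vertices in $V_\ell$, and for $i\ge0$ define
\begin{align*}
 Y_i&=\{v\in V_r: v\text{ has a neighbor in }X_i\text{ in the graph }H\},\\
 X_{i+1}&=X_0\cup\{u\in V_\ell:\text{the mate of }u\text{ is in }Y_i\}.
\end{align*}
By induction, both sequences of sets are increasing. The coloring contributes
the $k$ pairs $(X_i,\,V_r\setminus Y_i)$ for $0\le i<k$. They are barriers by
the definition of $Y_i$.

\subsection{Analysis}

\begin{claim}\label{cl:nofree}
No vertex of $Y_{k-1}$ is free.
\end{claim}

\begin{proof}
The \emph{level} of a vertex is the least $i$ such that it lies in $X_i$ or
$Y_i$. A right vertex of level $i$ has a left neighbor of level $i$. A left
vertex of level $i\ge1$ is matched to a right vertex of level $i-1$.

Suppose that a free right vertex has level $j\le k-1$. Tracing back from it
gives a sequence $u_0,v_0,\dots,u_j,v_j$, where $u_i$ is left, $v_i$ is right,
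and both have level $i$. These vertices are distinct, and $u_0$ is free. So
they form an augmenting path in $H$ of order at most $k$ that avoids $Z$.
This contradicts Lemma~\ref{lem:lca}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:barriers}]
Item~1 is part of Lemma~\ref{lem:lca}.

For item~2, consider a sequence $u_0,v_0,\dots,u_j,v_j$ of distinct vertices
with $j<k$. A coloring makes all $u_i$ left and all $v_i$ right with
probability at least $4^{-k}$. There are at most $kn^{2k}$ such sequences. So
except with probability $kn^{2k}\cdot n^{-(2k+3)}\le n^{-2}$, each sequence is
colored in this way by some coloring.

Now suppose that the sequence is an augmenting path avoiding $Z$, and take
such a coloring. As $v_j$ is free, Claim~\ref{cl:nofree} gives
$v_j\notin Y_j$. Let $i$ be the least index with $v_i\notin Y_i$. Then
$u_i\in X_i$: either $i=0$ and $u_0$ is free, or the mate $v_{i-1}$ of $u_i$
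lies in $Y_{i-1}$. Hence the new edge $u_iv_i$ crosses
$(X_i,V_r\setminus Y_i)$.

For item~3, vertices outside $Z$ have degree at most $\Delta$. A test for
$Y_i$ therefore reduces to at most $\Delta$ tests for $X_i$, and a test for
$X_i$ reduces to at most one test for $Y_{i-1}$. Altogether a membership query
needs $O(\Delta^k)$ neighbor lists and queries to Lemma~\ref{lem:lca}. The
bound follows because $4k^2+6k\le6k^2$.
\end{proof}

\section{$(1+\eps)$-Approximate Matching Oracle}\label{sec:sublinear}

We now prove Theorem~\ref{thm:sublinear}. Let $k,\delta$ be as in the theorem
and $J$ as in Section~\ref{sec:barriers}. Set
\[
 R=2k,\qquad T=\lceil2k\log n\rceil,\qquad Q=\lfloor n^{2\delta}\rfloor,\qquad
 D_0=Q^4,\qquad D_r=D_{r-1}^{\,12k^2+1}.
\]
The choice of $\delta$ gives $D_R\le n^\eta$.

Let $C$ be a large absolute constant. If $n^\delta<(2^k\log n)^C$, then
$n^2=\Otil(n^{2-\delta})$, and we can read the graph and apply
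Proposition~\ref{prop:dp}. So we may assume the opposite inequality, which
implies
\begin{equation}\label{eq:large}
 Q\ \ge\ \max\{4JT,\ 12RT,\ 8k^4,\ 10Jn^{\delta}\}.
\end{equation}

Algorithm~\ref{alg:main} describes one run. The set $S$, the weights $w$ and
the samples $F$ are never written down. They are evaluated on demand from the
stored containers, as explained in Section~\ref{sec:time}.

\begin{algorithm}[H]
\caption{One run of the sublinear algorithm.}\label{alg:main}
\smallskip
Set $S\gets\emptyset$. \textbf{For} each \emph{phase} $r=1,\dots,R$:
\begin{enumerate}
\item Set $w(e)=1$ for $e\in E\setminus S$, and $w=0$ on all other pairs.
\item \textbf{Repeat} the following \emph{iteration} $T$ times.
 \begin{enumerate}
 \item Let $F$ contain each $e\in E\setminus S$ independently with probability
 $2Q^3w(e)/n$. Let $H=(V,S\cup F)$.
 \item Apply Lemma~\ref{lem:barriers} to $H$ with $\Delta=D_{r-1}^2$. Keep the
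 oracle for $M$.
 \item Apply Lemma~\ref{lem:container} with $D=D_r$ to each barrier
 $(A_j,B_j)$. Store the \emph{container} $(\Ah_j,\Bh_j)$.
 \item An edge of $E\setminus S$ is \emph{hit} if it crosses at least one of
 these $J$ containers. Double the weight of each hit edge $e$ with
 $w(e)<n/D_r$.
 \end{enumerate}
\item Add to $S$ every edge with $w(e)\ge n/D_r$.
\end{enumerate}
\textbf{Return} the $RT$ matching oracles.
\end{algorithm}

During phase $r$, all weights stay below $2n/D_r$. So
Lemma~\ref{lem:container} applies, and the probabilities in step 2(a) are at
most $4Q^3/D_r\le1$. Also, $8k^4\le\Delta\le n$, as Lemma~\ref{lem:barriers}
requires.

\subsection{Correctness}

Call an iteration \emph{typical} if all of the following hold.
\begin{enumerate}
\item[(T1)] We have $|F|\le nD_0$.
\item[(T2)] Every pair $(A,B)$ of disjoint sets crossed by no edge of $F$ has
$w(A,B)\le n^2/Q^3$.
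\item[(T3)] The set $Z$ has at most $n/Q$ vertices whose degree in $H$ is at
most $\Delta$, and the event in item~2 of Lemma~\ref{lem:barriers} occurs.
\item[(T4)] All $J$ containers satisfy \eqref{eq:container}.
\end{enumerate}

\begin{claim}\label{cl:invariant}
As long as all iterations are typical, the total edge weight is at most
$n^2$, and $|S|\le2nD_{r-1}$ during the iterations of phase $r$.
\end{claim}

\begin{proof}
The total weight is at most $n^2/2$ when a phase begins. By (T4), an iteration
adds at most $2Jn^2/Q$ to it. By \eqref{eq:large}, the $T$ iterations add at
most $n^2/2$. Hence phase $i$ adds at most $n^2/(n/D_i)=nD_i$ edges to $S$.
Finally, $\sum_{i<r}D_i\le2D_{r-1}$.
\end{proof}

\begin{lem}\label{lem:typical}
With probability at least $1/2$, all iterations are typical.
\end{lem}

\begin{proof}
Condition on the earlier iterations, and assume they were typical. By
Claim~\ref{cl:invariant}, $\E|F|\le2Q^3n$. So (T1) fails with probability at
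most $2/Q$, by Markov's inequality.

Fix disjoint sets $A,B$ with $w(A,B)>n^2/Q^3$. The probability that no edge of
$F$ crosses them is at most $\exp(-2Q^3w(A,B)/n)\le e^{-2n}$. There are $3^n$
pairs of disjoint sets, so (T2) fails with probability at most
$3^ne^{-2n}\le1/Q$.

By Lemma~\ref{lem:barriers} and Markov's inequality, (T3) fails with
probability at most $Q/\Delta^2+n^{-2}\le2/Q$. If (T2) holds, then every
barrier of $H$ satisfies the hypothesis of Lemma~\ref{lem:container}, and (T4)
fails with probability at most $2Jn^{-4}\le1/Q$.

The total failure probability over all iterations is at most
$6RT/Q\le1/2$.
\end{proof}

Write $\mu=\mu(G)$ and fix a maximum matching $M^*$ of $G$. Call an iteration
\emph{successful} if its matching satisfies
\[
 |M|\ \ge\ (1-\eps)\mu-8Jn/Q .
\]

\begin{lem}\label{lem:hits}
Suppose that all iterations are typical. Then every unsuccessful iteration
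hits more than $\mu/k$ edges of $M^*\setminus S$.
\end{lem}

\begin{proof}
Call a vertex \emph{lost} if it lies in $Z$, or in $A_j\setminus\Ah_j$ or
$B_j\setminus\Bh_j$ for some $j$. By (T1) and Claim~\ref{cl:invariant}, the
graph $H$ has at most $3nD_{r-1}$ edges. So at most $6n/D_{r-1}\le n/Q$
vertices have degree above $\Delta=D_{r-1}^2$. With (T3) and (T4), the number
of lost vertices is at most $(2+6J)n/Q\le8Jn/Q$.

The symmetric difference of $M$ and $M^*$ contains at least
$\mu-|M|>\eps\mu+8Jn/Q$ vertex-disjoint augmenting paths for $M$, and their
new edges belong to $M^*$. At most $\mu/k$ of these paths have order above
$k$, and at most $8Jn/Q$ contain a lost vertex. Since $\eps\ge2/k$, more than
$\mu/k$ paths remain.

By (T3), each remaining path has a new edge $e\in M^*$ that crosses some
barrier $(A_j,B_j)$. This edge is not in $H$, and so is not in $S$. Its
endpoints are not lost, so it also crosses $(\Ah_j,\Bh_j)$. Thus $e$ is hit.
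Different paths give different edges.
\end{proof}

\begin{lem}\label{lem:success}
If all iterations are typical, then some iteration is successful.
\end{lem}

\begin{proof}
Suppose not. Consider one phase, and let $h$ be the number of edges of $M^*$
that it adds to $S$. Each of these edges is hit at most $T$ times in the
phase. Any other edge of $M^*\setminus S$ had its weight doubled at every hit
and ends with weight below $n$, so it is hit at most $\log n$ times.
Lemma~\ref{lem:hits} now gives
\[
 \frac{T\mu}{k}\ <\ hT+\mu\log n\ \le\ hT+\frac{T\mu}{2k}.
\]
Hence $h>\mu/(2k)$. After $R=2k$ phases, $S$ contains more than $\mu$ edges of
$M^*$, which is impossible.
\end{proof}

\subsection{Running Time}\label{sec:time}

\begin{lem}\label{lem:time}
Algorithm~\ref{alg:main} takes $\Otil(n^{2-\delta})$ time, and each of its
matching oracles has query time $\Otil(n^{1+\eta})$. Both bounds hold for
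every outcome of the random choices.
\end{lem}

\begin{proof}
The containers are stored as $2RTJ=\Otil(1)$ bit vectors. Given an edge $e$,
we can therefore determine in $\Otil(1)$ time in which iterations it crosses
a container. This determines its weight, and whether it belongs to $S$, at
every point of the run so far. The coin that decides whether $e\in F$ is
tossed when first needed and then stored.

So one row query to $G$ and $\Otil(n)$ further time give all weights at a
vertex and all its neighbors in $H$. That is, $t_H=\Otil(n)$ in every
iteration. No oracle from an earlier iteration is called.

By Lemma~\ref{lem:barriers}, an oracle query in phase $r$ takes time
\[
 t=\Otil\bigl(n\Delta^{6k^2}\bigr)=\Otil\bigl(nD_{r-1}^{12k^2}\bigr)
  =\Otil(nD_r/D_{r-1})=\Otil(nD_r/Q^4).
\]
This is $\Otil(n^{1+\eta})$, since $D_r\le n^\eta$. By
Lemma~\ref{lem:container}, each container is computed in time
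$\Otil((t+n)nQ^2/D_r)=\Otil(n^2/Q^2)$. There are $\Otil(1)$ containers, and
$Q\ge n^\delta$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:sublinear}}

Make $\lceil\log(2/p)\rceil$ independent runs. By Lemmas~\ref{lem:typical}
and~\ref{lem:success}, some run has a successful iteration with probability
at least $1-p/2$.

For each of the returned oracles, query $\Otil(Q^2\log(1/p))$ uniformly random
vertices. By Hoeffding's inequality, with probability at least $1-p/2$ this
estimates the size of every one of the matchings to within $n/Q$. Subtract
$n/Q$ from each estimate, and return the largest result as $\tilde\mu$,
together with its oracle. Then $\tilde\mu\le|M|$, and by \eqref{eq:large},
\[
 \tilde\mu\ \ge\ (1-\eps)\mu-\frac{8Jn}{Q}-\frac{2n}{Q}
 \ \ge\ (1-\eps)\mu-n^{1-\delta}.
\]
Up to a factor $O(\log^2(1/p))$, the estimation takes
$\Otil(Q^2n^{1+\eta})=\Otil(n^{2-\delta})$ time. Lemma~\ref{lem:time} bounds
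the remaining work and the query time. \hfill$\square$

\subsection*{Proof of Corollary~\ref{cor:lists}}

Let $\delta$ be given by Theorem~\ref{thm:sublinear} with $\eta=1/4$, and
compute $m$ from the degrees. If $m\le n^{2-\delta/2}$ or
$n^{\delta/2}<2/\eps$, read the graph and apply Proposition~\ref{prop:dp}.
This takes $\Otil(n^{2-\delta/2})$ time.

Otherwise, apply Theorem~\ref{thm:sublinear}. The endpoints of a maximum
matching cover all edges, so $\mu(G)\ge m/(2n)>n^{1-\delta/2}/2$. The additive
error is therefore at most $\eps\mu(G)$. It remains to rescale $\eps$ by a
constant. \hfill$\square$

\section{Dynamic $(1+\eps)$-Approximate Matching Size}\label{sec:dynamic}

We now prove Theorem~\ref{thm:dynamic}. Let $\gamma=\eps/100$. We use
Theorem~\ref{thm:sublinear} with accuracy $\gamma$, with $\eta=\gamma$, and
with failure probability $1/\mathrm{poly}(n)$. Its exponent is then
$\delta'=\eps^{O(1/\eps)}$.

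\paragraph{Contractions.}
For a map $\phi:V\to\{1,\dots,N\}$, let $G_\phi$ be the graph in which distinct
$a,b$ are adjacent if some edge $uv$ of $G$ has $\phi(u)=a$ and $\phi(v)=b$.
Choosing one such edge for each matched pair lifts a matching of $G_\phi$ to a
matching of $G$. The following lemma is essentially from \cite{AKL19,Kis22}.
Appendix~\ref{app:contraction} contains a proof.

\begin{lem}\label{lem:contraction}
For each power of two $s\le4n$, let $\Phi_s$ consist of
$\Theta(\gamma^{-1}\log n)$ independent uniformly random maps from $V$ to a set
of size $N_s=\lceil22s/\gamma\rceil$, with a large enough implied constant.
With high probability, the following holds for all $s$ and all graphs $G$ on
$V$ at once. If $\mu(G)\le s$, then $\mu(G_\phi)\ge\mu(G)-\gamma s$ for some
$\phi\in\Phi_s$.
\end{lem}

We draw these maps during preprocessing. We keep the edges of $G$ in a
persistent balanced search tree \cite{DSST89}. For each map $\phi$ we keep
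another such tree, in which the edges are sorted by their images under
$\phi$. We also maintain $\hat\mu$ from Proposition~\ref{prop:bhn}. All this
takes $\Otil(1)$ worst-case time per update. By saving the roots of the trees
we obtain a \emph{snapshot}, in which a row of $G_\phi$ can be read in
$\Otil(N_s)$ time.

\paragraph{Rebuilding.}
Consider a snapshot with $m_0$ edges and maximum matching size $\mu_0$, and
let $\hat\mu$ be the estimate at that time. A \emph{rebuild} computes a number
$\mu^*$ and an oracle for a matching $M_0$ of the snapshot, with
\begin{equation}\label{eq:rebuild}
 (1-17\gamma)\mu_0\ \le\ \mu^*\ \le\ |M_0| .
\end{equation}
If $m_0\le\hat\mu^{2-\delta'}$, we simply apply Proposition~\ref{prop:dp}.

Otherwise, let $s$ be the least power of two that is at least $4\hat\mu$, so
that $\mu_0\le s\le8\mu_0$. Let $N=N_s\le23s/\gamma$. If
$N^{\delta'}\ge23/\gamma^2$, we apply Theorem~\ref{thm:sublinear} to $G_\phi$
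for each $\phi\in\Phi_s$. Its additive error is then
$N^{1-\delta'}\le\gamma s$. If $N^{\delta'}<23/\gamma^2$, we read each $G_\phi$
and apply Proposition~\ref{prop:dp}, in time
$\Otil(N^2)=\Otil(N^{2-\delta'})$. Let $\mu^*$ be the largest value found. By
Lemma~\ref{lem:contraction},
\[
 \mu^*\ \ge\ (1-\gamma)(\mu_0-\gamma s)-\gamma s\ \ge\ (1-17\gamma)\mu_0 .
\]
We lift the corresponding matching to $M_0$ by taking, for each matched pair,
the first edge in the saved tree with that image.

In all cases, a rebuild takes $\Otil(\min\{m_0,\mu_0^{2-\delta'}\})$ time. In
the first case the matching is explicit. In the other cases
$\mu_0^{2-\delta'}=O(m_0)$, so a query to $M_0$ takes time
\[
 \Otil(N^{1+\gamma})=\Otil\bigl(m_0^{(1+\gamma)/(2-\delta')}\bigr)
 =\Otil(m_0^{0.5+\gamma}).
\]

\paragraph{Epochs.}
We divide the updates into epochs, according to the value of $\hat\mu$ when an
epoch begins.
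\begin{itemize}
\item If $\gamma\hat\mu<1$, the epoch consists of one update. We then rebuild
on the updated graph and install the result immediately.
\item Otherwise, the epoch consists of $\lfloor\gamma\hat\mu\rfloor$ updates.
We take a snapshot at its start, spread the rebuild evenly over its updates,
and install the result after the last one.
\end{itemize}
The \emph{age} of the installed result is the number of updates since its
snapshot. We output $\mu^*$ minus the age. We answer mate queries according to
$M_0\cap E$, where $E$ is the current edge set.

\paragraph{Approximation.}
A result has age at most $\gamma\mu_0$ when it is installed. It is then used
for at most $\gamma(1+\gamma)\mu_0$ further updates, so its age never exceeds
$3\gamma\mu_0$. By \eqref{eq:rebuild}, the output is at least
$(1-20\gamma)\mu_0$ and at most
\[
 |M_0\cap E|\ \le\ \mu(G)\ \le\ (1+3\gamma)\mu_0 .
\]
As $\gamma=\eps/100$, both the output and the matching $M_0\cap E$ are
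$(1+\eps)$-approximate.

Lemma~\ref{lem:contraction} holds for all graphs at once. Each rebuild uses
fresh randomness, and its guarantee concerns only a snapshot that was fixed
beforehand. A union bound over the rebuilds therefore proves correctness
against an adaptive adversary.

\paragraph{Update time.}
In an epoch of the first kind, $\mu(G)=O(1/\gamma)$ and the rebuild takes
$\Otil(1)$ time. An epoch of the second kind has at least $\gamma\mu_0/8$
updates. Up to an $\Otil(1)$ factor, the work per update is at most
\[
 \min\{m_0/\mu_0,\ \mu_0^{1-\delta'}\}\ \le\ m_0^{(1-\delta')/(2-\delta')}
 \ \le\ m_0^{0.5-\delta'/4}.
\]
Since $\mu_0\le m_0$, we have $m=\Theta(m_0)$ for as long as a snapshot is in
use. This proves Theorem~\ref{thm:dynamic} with $\delta=\delta'/4$.
\hfill$\square$

\appendix

\section{Oracles without Short Augmenting Paths: Proof of
Lemma~\ref{lem:lca}}\label{app:lca}

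\paragraph{Construction.}
Let $M_0=\emptyset$, and let $Z_0$ be the set of vertices of degree more than
$\Delta$. We define $(M_i,Z_i)$ in stages $i=1,\dots,k$, and take
$(M,Z)=(M_k,Z_k)$.

Let $\mathcal P_i$ be the set of augmenting paths for $M_{i-1}$ in $H$ that
have order $i$ and avoid $Z_{i-1}$. Their \emph{conflict graph} joins two
paths if they share a vertex. Order the paths uniformly at random, with fresh
randomness in each stage, and let $I$ be the greedy maximal independent set
of the conflict graph.

A path is \emph{undecided} if the greedy procedure started at it makes more
than $\Theta=\Delta^{2k+3}$ calls. Obtain $M_i$ by augmenting $M_{i-1}$ along
the paths of $I$ that are not undecided. Obtain $Z_i$ by adding to $Z_{i-1}$
the vertices of all undecided paths. Note that $M_i$ is always a matching.

\paragraph{No short augmenting paths.}
We show by induction that every augmenting path for $M_i$ in $H$ of order at
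most $i$ meets $Z_i$. This is vacuous for $i=0$.

For $i\ge1$, let $V'$ be obtained from $V$ by deleting $Z_{i-1}$ and the mates
of its vertices under $M_{i-1}$. No edge of $M_{i-1}$ leaves $V'$. An
augmenting path contains the mate of each of its matched vertices, so it
avoids $Z_{i-1}$ if and only if it lies in $V'$.

Let $\overline M$ be the result of augmenting $M_{i-1}$ along all of $I$. It
agrees with $M_{i-1}$ outside $V'$, so the preceding observations apply to it
too. By the induction hypothesis and Proposition~\ref{prop:hk} applied in
$H[V']$, every augmenting path for $\overline M$ in $H$ of order at most $i$
meets $Z_{i-1}$. Vertices outside $Z_i$ have the same mates in $M_i$ and in
$\overline M$. So an augmenting path for $M_i$ that avoids $Z_i$ is also
augmenting for $\overline M$, and the claim follows.

\paragraph{The size of $Z$.}
A path in $\mathcal P_i$ is determined by one of its vertices, the position of
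that vertex, and at most $k$ choices of a neighbor. So
$|\mathcal P_i|\le n\Delta^k$, and each vertex is on at most $2k\Delta^k$
paths. The conflict graph therefore has maximum degree at most
$4k^2\Delta^k$.

By Proposition~\ref{prop:yyi}, the expected number of calls, summed over all
starting paths, is at most $4k^2n\Delta^{2k}$. The expected number of
undecided paths is then at most $4k^2n\Delta^{2k}/\Theta=4k^2n/\Delta^3$. Each
path has at most $2k$ vertices and there are $k$ stages, so
\[
 \E|Z_k\setminus Z_0|\ \le\ 8k^4n/\Delta^3\ \le\ n/\Delta^2 .
\]

\paragraph{Time analysis.}
To \emph{inspect} a vertex is to list its neighbors and to query it in
$M_{i-1}$ and $Z_{i-1}$. The paths of $\mathcal P_i$ through a given vertex can
be listed with at most $4k^2\Delta^k$ inspections. One call of the greedy
procedure therefore needs at most $8k^3\Delta^k$ inspections.

To answer a query about $v$ in stage $i$, we list the paths through $v$ and
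run the greedy procedure from each of them, stopping after $\Theta$ calls.
This determines both the mate of $v$ in $M_i$ and whether $v\in Z_i$. The
number of inspections is at most
\[
 4k^2\Delta^k+2k\Delta^k\cdot\Theta\cdot8k^3\Delta^k
 \ \le\ 17k^4\Delta^{4k+3}\ \le\ \Delta^{4k+5}.
\]
The remaining work is $\Otil(t_H)$ per inspection. The query times thus
satisfy $t_0=O(t_H)$ and $t_i\le\Delta^{4k+5}(t_{i-1}+\Otil(t_H))$. Hence
$t_k=\Otil(\Delta^{4k^2+5k}t_H)$. \hfill$\square$

\section{Vertex Reduction: Proof of
Lemma~\ref{lem:contraction}}\label{app:contraction}

Fix $s$ and a set $U\subseteq V$ with $|U|\le2s$. Reveal a random map $\phi$ on
$U$ one vertex at a time, in a fixed order. Call a vertex a \emph{repeat} if an
earlier vertex has the same image.

Given the past, each vertex is a repeat with probability at most $2s/N_s$. So
the number of repeats is dominated by a binomial variable with mean at most
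$4s^2/N_s\le2\gamma s/11$. By Proposition~\ref{prop:chernoff}, it is at least
$\gamma s$ with probability at most $(2e/11)^{\gamma s}\le2^{-\gamma s}$.

Suppose that $|\Phi_s|\ge(c+4)\gamma^{-1}\log(n+1)$ for a constant $c\ge1$.
Then all maps in $\Phi_s$ have at least $\gamma s$ repeats on $U$ with
probability at most $(n+1)^{-(c+4)s}$. There are at most $(n+1)^{2s}$ sets
$U$. Taking a union bound over $U$ and $s$, with probability at least
$1-n^{-c}$ every such $U$ has fewer than $\gamma s$ repeats under some
$\phi\in\Phi_s$.

If $\mu(G)\le s$, apply this to the vertex set of a maximum matching, and
discard the matching edges that contain a repeat. More than $\mu(G)-\gamma s$
edges remain. Their endpoints have distinct images, so they form a matching of
$G_\phi$. \hfill$\square$

\section{Tables}

\begin{table}[H]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Reference & Output & Update time\\
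\hline\hline
\cite{GP13} & matching & $O(\sqrt m)$\\
\cite{ABKL23} & matching & $n/(\log^*n)^{\Omega(1)}$\\
\cite{Liu24} & matching & $n/2^{\Omega(\sqrt{\log n})}$\\
\cite{AKK25} & matching & $n^{o(1)}\cdot\mathrm{ORS}(n,\Theta_\eps(n))$\\
\cite{BKS23} & size and oracle &
 $m^{0.5-\delta}$, with $1/\delta=\exp\exp\exp(O(1/\eps^2))$\\
Theorem~\ref{thm:dynamic} & size and oracle &
 $m^{0.5-\delta}$, with $1/\delta=\exp(O(\eps^{-1}\log\eps^{-1}))$\\
\hline
\end{tabular}
\caption{Fully dynamic $(1+\eps)$-approximate matching for fixed $\eps$,
omitting polylogarithmic factors. Here $\mathrm{ORS}(n,r)$ is the largest
number of matchings of size $r$ in an $n$-vertex ordered Ruzsa--Szemer\'edi
graph.}\label{tab:summary}
\end{table}

\end{document}
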